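\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\h}{{\mathcal{H}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp excitation gaps in attractive Bose-Einstein condensates with symmetric convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove sharp lower bounds for the Bogoliubov frequencies of a two-dimensional Bose-Einstein condensate with attractive interaction. They hold, with constants independent of the interaction strength $a$, on the whole range $0<a<a^*$ below collapse. The traps covered include all harmonic potentials and all smooth radial or even separable convex potentials of polynomial growth. If $D^2V\geq2\gamma^2I$, then every frequency is at least $2\gamma$, and all but at most two are at least $4\gamma$. Equality in the second bound occurs only for the breathing mode of the isotropic trap $\gamma^2|x|^2$. In particular, in any harmonic trap the two centre-of-mass oscillations are the only modes that can lie below twice the smaller trap frequency. The proof writes the second variation of the Gross-Pitaevskii functional as a sum of squares, with weights given by an Airy stress function of the condensate. The same formula gives uniqueness of the ground state for all $a<a^*$.
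\end{abstract}

\section{Introduction}

Collective oscillations were among the first properties of trapped Bose-Einstein condensates (BEC) to be measured, and their frequencies remain a basic test of Gross-Pitaevskii (GP) theory \cite{D}. For attractive interactions they also govern stability, since a frequency which drops to zero announces a collapse or a loss of symmetry. In the plane, an attractive condensate in a trap $V\geq0$ is described by the functional
\begin{equation}\label{f}
E_a(u):=\inte\big(|\nabla u|^2+V(x)|u|^2\big)dx-\frac a2\inte|u|^4dx
\end{equation}
on the space $\h:=\{u\in H^1(\R^2):\int V|u|^2<\infty\}$, and by the problem
\begin{equation}\label{ea}
e(a):=\inf\big\{E_a(u):\ u\in\h,\ \|u\|_2=1\big\}.
\end{equation}
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\R^2)$, and put $a^*=\|Q\|_2^2$. Suppose that $V$ is locally bounded, $\inf V=0$ and $V(x)\to\infty$ as $|x|\to\infty$. Guo and Seiringer \cite[Theorem 1]{GS} showed that (\ref{ea}) has a minimizer exactly for $0\leq a<a^*$, and that $e(a)\to0$ as $a\nearrow a^*$.

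The behavior of the minimizers depends on the shape of the trap. For the ring-shaped potential $V=(|x|-A)^2$, Guo, Zeng and Zhou \cite{GZZ} proved that the non-negative minimizer is unique and radial for small $a$, while for $a$ close to $a^*$ it concentrates at a point of the ring. In the second regime the rotations of a minimizer form a mode of frequency zero. One would like to know in which traps no mode ever becomes soft, and how large the lowest frequencies then are. The difficulty is that the answer must cover intermediate values of $a$, where there is no small parameter and the minimizer is not known even approximately.

To state the problem, call $(u,\mu)\in\h\times\R$ a {\em positive state} of strength $a\geq0$ if
\begin{equation}\label{EL}
-\Delta u+Vu-au^3=\mu u\ \text{ in }\R^2,\qquad u>0,\qquad\|u\|_2=1.
\end{equation}
Every non-negative minimizer of (\ref{ea}), with its Lagrange multiplier, is a positive state. Set
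\[
\rho=u^2,\qquad L_-=-\Delta+V-\mu-a\rho,\qquad L_+=L_--2a\rho.
\]
Linearizing $i\partial_t\Psi=(-\Delta+V-a|\Psi|^2)\Psi$ at $e^{-i\mu t}u$ gives the Bogoliubov equations
\begin{equation}\label{BdG}
L_+\vp=\nu\chi,\qquad L_-\chi=\nu\vp.
\end{equation}
The operator $L_-$ is non-negative, has compact resolvent, and its kernel is spanned by $u$. On the space $\h_0$ of real $\vp\in\h$ orthogonal to $u$ in $L^2$, define
\[
q(\vp)=\langle L_+\vp,\vp\rangle,\qquad n(\vp)=\langle L_-^{-1}\vp,\vp\rangle.
\]
When $q$ is positive definite, the {\em Bogoliubov frequencies} $0<\nu_1\leq\nu_2\leq\cdots$ are the square roots of the min-max values of $q/n$ on $\h_0$. They are the positive $\nu$ for which (\ref{BdG}) has a nontrivial solution, and we call $\vp$ a {\em mode}. For $a=0$ and $V=\gamma^2|x|^2$ they are $2\gamma,2\gamma,4\gamma,4\gamma,4\gamma,6\gamma,\dots$. Thus $2\gamma$ is the trap frequency in our units.

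Some modes are known explicitly. In a harmonic trap the centre of mass oscillates at the trap frequencies for every $a$; these are the Kohn modes \cite{Do,Ko}. The isotropic planar trap also has the breathing mode of Pitaevskii and Rosch \cite{PR}, at twice the trap frequency. Other frequencies have been estimated by sum rules \cite{D,St}, which give {\em upper} bounds only. Lower bounds of Lichnerowicz type are classical for $a=0$ \cite{BE,BL}, where they come from log-concavity of the ground state. This tool is not available here, because the profile $Q$ which emerges as $a\nearrow a^*$ is not log-concave. We know of no earlier sharp lower bound for the frequencies of an attractive planar condensate.

Throughout the paper we assume:
\begin{description}
\item[\bf(V)] $V\in C^\infty(\R^2)$ is convex and even in each variable, $V(0)=0$, $V(x)\to\infty$ as $|x|\to\infty$, and all derivatives of $V$ grow at most polynomially. In addition, at least one of the following holds:
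\begin{description}
\item[\bf(A)] $\partial_1\partial_2V\leq0$ in the quadrant $\Omega=(0,\infty)^2$;
\item[\bf(B)] $V$ is radial.
\end{description}
\end{description}
Case (A) contains all harmonic traps $\gamma_1^2x_1^2+\gamma_2^2x_2^2$ and separable anharmonic traps. It also contains non-separable ones, obtained for instance by adding $(1+b_1x_1^2+b_2x_2^2)^{1/2}-1$ with $b_1,b_2>0$. Case (B) contains the traps $\gamma^2|x|^2+b|x|^4$ with $b\geq0$.

Our starting point is an exact formula for $q$. To each $\vp\in\h_0$ we associate
\begin{equation}\label{psi}
\psi:=u^{-1}L_-^{-1}\vp\in H^3_{\rm loc}(\R^2),\qquad\text{so that}\qquad u\vp=-\dv(\rho\nabla\psi).
\end{equation}
Thus the perturbation $\vp$ is produced by transporting the density along $\nabla\psi$. Subscripts on $\psi$ denote partial derivatives, and $M:N=\sum_{i,j}M^{ij}N^{ij}$ for matrices.

\begin{thm}\label{thmA}
Assume {\rm(V)}, and let $(u,\mu)$ be a positive state of any strength $a\geq0$. There exist a function $\Phi$ with $0\leq\Phi\leq\rho$ and a field $S$ of positive semidefinite matrices such that, for every $\vp\in\h_0$, one has $n(\vp)=\inte\rho|\nabla\psi|^2dx$ and
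\begin{equation}\label{SOS}
\begin{split}
q(\vp)=\inte\Big\{&\tfrac34(\rho-\Phi)|\nabla\Delta\psi|^2\\
&+\tfrac14(\rho+3\Phi)\big[(\psi_{111}-3\psi_{122})^2+(\psi_{222}-3\psi_{112})^2\big]\\
&+a\rho^2\big[(\psi_{11}-\psi_{22})^2+4\psi_{12}^2\big]\\
&+3S:(D^2\psi)^2+2\rho\,D^2V(\nabla\psi,\nabla\psi)\Big\}dx.
\end{split}
\end{equation}
Moreover, $q(\vp)>0$ for all $\vp\in\h_0\setminus\{0\}$.
\end{thm}

Every term of (\ref{SOS}) is non-negative, including the one which carries the attractive coupling. The weights $\Phi$ and $S$ are given explicitly in Lemmas \ref{leA} and \ref{leB}. From this formula we obtain our main result.

\begin{thm}\label{thmB}
Assume {\rm(V)} and $D^2V\geq2\gamma^2I$ for some $\gamma>0$. Let $0<a<a^*$, and let $u$ be a non-negative minimizer of (\ref{ea}). Then
\begin{equation}\label{gap}
\nu_1\geq2\gamma\qquad\text{and}\qquad\nu_3\geq4\gamma.
\end{equation}
Furthermore:
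\begin{description}
\item[\bf(i)] $\nu_1=2\gamma$ if and only if $V(x)=\gamma^2(x\cdot e)^2+W(x\cdot e^\perp)$ for some unit vector $e$ and some function $W$.
\item[\bf(ii)] $\nu_3=4\gamma$ if and only if $V(x)=\gamma^2|x|^2$. In that case $\nu_1=\nu_2=2\gamma$ and $\nu_4>4\gamma$.
\end{description}
\end{thm}

Both constants in (\ref{gap}) are therefore attained for {\em every} $a\in(0,a^*)$, although the condensate shrinks to a point as $a\nearrow a^*$. The dimension and the sign of the interaction both matter. In three dimensions the monopole frequency of an attractive condensate falls to zero at collapse, and repulsion pushes the quadrupole frequency below twice the trap frequency \cite{D,St}.

In a harmonic trap the centre of mass decouples, and the quantity of interest is the lowest frequency of the remaining, internal, modes.

\begin{cor}\label{coro}
Let $V=\gamma_1^2x_1^2+\gamma_2^2x_2^2$ with $0<\gamma_1\leq\gamma_2$, and let $0<a<a^*$. Then $\partial_1u$ and $\partial_2u$ are modes with frequencies $2\gamma_1$ and $2\gamma_2$. Every mode which is $n$-orthogonal to these two has frequency $\nu\geq4\gamma_1$. Equality holds only if $\gamma_1=\gamma_2$ and the mode is a multiple of the breathing mode $u+x\cdot\nabla u$.
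\end{cor}

For $a=0$ the value $4\gamma_1$ is attained in every harmonic trap. So attraction never lowers the internal gap below that of the ideal gas.

Theorem \ref{thmA} applies to all positive states, and a continuation argument then classifies them. Let $\lambda_1$ be the first eigenvalue of $-\Delta+V$.

\begin{thm}\label{thmC}
Assume {\rm(V)}.
\begin{description}
\item[\bf(i)] There is exactly one positive state $(u(a),\mu(a))$ for each $a\in[0,a^*)$, and none for $a\geq a^*$.
\item[\bf(ii)] The map $a\mapsto(u(a),\mu(a))$ is $C^1$, $\mu'(a)<0$, and $\mu$ maps $[0,a^*)$ onto $(-\infty,\lambda_1]$.
\item[\bf(iii)] For $a\in[0,a^*)$, every complex-valued local minimizer of $E_a$ on $\{\|u\|_2=1\}$ equals $u(a)$ up to a constant phase.
\end{description}
\end{thm}

Uniqueness of the non-negative minimizer was proved for small $a$ in \cite{GZZ}, and for $a$ near $a^*$ under homogeneity and non-degeneracy conditions in \cite{GLW}. For a class of radial traps it was proved for almost every $a$ in \cite{GWZZ}. Recently Bai \cite{Bai} treated the whole range $0<a<a^*$ for $V=|x|^2$ and $V=|x|^2+b|x|^4$ by a radial sign-change argument. Theorem \ref{thmC} includes these two families.

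Convexity cannot simply be dropped from our theorems. For the non-radial minimizers of \cite{GZZ}, the function $x_1\partial_2u-x_2\partial_1u$ is a nonzero element of $\h_0$ on which $q$ vanishes. On the other hand, we do not know whether (\ref{gap}) or uniqueness holds for an arbitrary convex trap. The symmetry of $V$ and the alternative (A) or (B) are used in an essential way.

We next indicate where the ideas come from. The first step, Lemma \ref{leBo}, is a Bochner computation in the spirit of \cite{BE}. It evaluates the Hessian of $E_a$ along the displacement interpolation of \cite{Mc}, and it leaves one term of indefinite sign, which contains the stress tensor of the condensate. In the plane, a divergence-free stress is the cofactor matrix of the Hessian of an Airy function; for semilinear equations this was used in \cite{Sm} to study Modica's estimate. We split the stress into a non-negative part, which balances the force of the trap, and such a cofactor matrix. The latter contributes a null Lagrangian, which is absorbed once the Airy function lies between $-\rho/3$ and $\rho$. In case (A) this bound follows from total positivity of $\rho$ in the quadrant, in the sense of \cite{KR}. The inequality $\partial_1\partial_2u\geq0$ used there is a non-radial counterpart of \cite[Lemma 4.2]{Bai}.

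We close with some notation and standard facts. Subscripts on $u,V,\rho,\Phi,\psi$, and on the scalar functions $\ell,g$ below, denote partial derivatives. Entries of matrices carry superscripts. We write $\|v\|_\h^2=\inte(|\nabla v|^2+(1+V)v^2)dx$ and
\[
\cof D^2\Phi=\begin{pmatrix}\Phi_{22}&-\Phi_{12}\\-\Phi_{12}&\Phi_{11}\end{pmatrix}.
\]
Under (V), the embedding $\h\hookrightarrow L^p(\R^2)$ is compact for $2\leq p<\infty$. By exponential decay and elliptic regularity, $u$ and all eigenfunctions of $L_-$ belong to the Schwartz class. Finally, $V_i\geq0$ for $x_i\geq0$, and on each line parallel to the $x_i$-axis $V_i>0$ for large $x_i$.

Section 2 is devoted to the second variation and the proof of Theorem \ref{thmA}. In Section 3 we derive the frequency bounds and determine the cases of equality. Theorem \ref{thmC} is proved in the Appendix.

\section{The second variation: Proof of Theorem \ref{thmA}}

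In this section $(u,\mu)$ is a fixed positive state. We begin with its symmetry, which follows from the moving plane method \cite{GNN}.

\begin{lem}\label{leMP}
The function $u$ is even in each variable, and $u_i<0$ for $x_i>0$. In case {\rm(B)}, $u$ is radial and decreasing.
\end{lem}

\noindent{\bf Proof.} For $\lambda\geq0$ and $x$ in $\Sigma_\lambda=\{x_1>\lambda\}$, put $x^\lambda=(2\lambda-x_1,x_2)$ and $w_\lambda(x)=u(x^\lambda)-u(x)$. Then
\[
-\Delta w_\lambda+(V-\mu-c_\lambda)w_\lambda=\big(V(x)-V(x^\lambda)\big)u(x^\lambda)\geq0\quad\text{in }\Sigma_\lambda,
\]
where $0\leq c_\lambda\leq3a\max\rho$. A negative minimum of $w_\lambda$ can occur only where $V\leq\mu+3a\max\rho$, hence in a fixed ball. So $w_\lambda\geq0$ for large $\lambda$.

Let $\lambda_0$ be the infimum of those $\lambda\geq0$ such that $w_s\geq0$ for all $s\geq\lambda$. If $\lambda>0$ and $w_\lambda\geq0$, the right side above is not identically zero. Hence $w_\lambda>0$ in $\Sigma_\lambda$, and by Hopf's lemma $-2u_1=\partial_1w_\lambda>0$ on $\partial\Sigma_\lambda$. If $\lambda_0>0$, the negative minima of $w_\lambda$, along a sequence $\lambda\nearrow\lambda_0$, accumulate at a point of $\overline{\Sigma_{\lambda_0}}$ where $w_{\lambda_0}\leq0$ and $\nabla w_{\lambda_0}=0$. This is impossible, so $\lambda_0=0$. The same argument applies to the directions $-e_1$ and $\pm e_2$, and in case (B) to all directions. \qed\\

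Set
\[
\ell=\log\rho,\qquad P=-D^2\ell,\qquad\LL g=\rho^{-1}\dv(\rho\nabla g)=\Delta g+\nabla\ell\cdot\nabla g,
\]
and introduce the stress tensor
\begin{equation}\label{T}
T:=\rho P-a\rho^2I=2\nabla u\otimes\nabla u-2uD^2u-au^4I.
\end{equation}
Its entries are Schwartz functions. Equation (\ref{EL}) reads $\Delta\ell+\frac12|\nabla\ell|^2=2(V-\mu-a\rho)$. Differentiating once gives $\LL\nabla\ell=2\nabla(V-a\rho)$, that is,
\begin{equation}\label{div}
\dv T=-2\rho\nabla V.
\end{equation}
Differentiating twice gives
\begin{equation}\label{Ric}
-\LL P+P^2=2D^2(V-a\rho).
\end{equation}

The next lemma uses only these identities. It requires neither convexity nor symmetry of $V$.

\begin{lem}\label{leBo}
Let $\psi\in C_c^\infty(\R^2)$, $\vp=L_-(u\psi)$, $X=\nabla\psi$ and $A=D^2\psi$. Then
\begin{equation}\label{Bo}
\begin{split}
q(\vp)=\inte\Big\{&\rho|D^3\psi|^2+3T:A^2+a\rho^2\big[2|A|^2-(\tr A)^2\big]\\
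&+2\rho\,D^2V(X,X)\Big\}dx,
\end{split}
\end{equation}
where $|D^3\psi|^2=\sum_{i,j,k}\psi_{ijk}^2$.
\end{lem}

\noindent{\bf Proof.} We have $\vp=uf$ with $f=-\LL\psi$. Since $L_-u=0$,
\begin{equation}\label{b0}
q(\vp)=\int\rho|\nabla f|^2-2a\int(\rho f)^2.
\end{equation}
For any smooth $g$ one has $\nabla\LL g=\LL\nabla g-P\nabla g$. In particular $\nabla f=-\LL X+PX$. Two integrations by parts give
\begin{align*}
-2\int\rho\,PX\cdot\LL X&=2\int\rho\,P:A^2+\sum_k\int\rho\,\partial_kP:\partial_k(X\otimes X)\\
&=2\int\rho\,P:A^2-\int\rho\,(\LL P)(X,X).
\end{align*}
The commutation rule also gives, for $g\in C_c^\infty$,
\[
\int\rho(\LL g)^2=-\int\rho\,\nabla g\cdot\nabla\LL g=\int\rho\big(|D^2g|^2+P(\nabla g,\nabla g)\big).
\]
Taking $g=\psi_1,\psi_2$ and adding, we get $\int\rho|\LL X|^2=\int\rho(|D^3\psi|^2+P:A^2)$. We now expand $|\nabla f|^2$ and use (\ref{Ric}) to obtain
\begin{equation}\label{b1}
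\int\rho|\nabla f|^2=\int\rho\Big\{|D^3\psi|^2+3P:A^2+2D^2V(X,X)-2aD^2\rho(X,X)\Big\}.
\end{equation}

Next, $\rho f=-X\cdot\nabla\rho-\rho\tr A$, and therefore
\[
\rho D^2\rho(X,X)+(\rho f)^2=\tfrac12D^2(\rho^2)(X,X)+\tr A\;X\cdot\nabla(\rho^2)+\rho^2(\tr A)^2.
\]
We integrate by parts, using
\begin{align*}
\dv\dv(X\otimes X)&=2X\cdot\nabla\tr A+(\tr A)^2+|A|^2,\\
\dv(\tr A\;X)&=X\cdot\nabla\tr A+(\tr A)^2.
\end{align*}
The result is
\begin{equation}\label{b2}
\int\big\{\rho D^2\rho(X,X)+(\rho f)^2\big\}=\frac12\int\rho^2\big[(\tr A)^2+|A|^2\big].
\end{equation}
Insert (\ref{b1}) and (\ref{b2}) in (\ref{b0}), and use $\rho P:A^2=T:A^2+a\rho^2|A|^2$. This gives (\ref{Bo}). \qed\\

The tensor $T$ has no sign in general. The next two lemmas decompose it as
\begin{equation}\label{split}
T=S+\cof D^2\Phi,\qquad S\geq0,\qquad0\leq\Phi\leq\rho.
\end{equation}

\begin{lem}\label{leA}
In case {\rm(A)}, (\ref{split}) holds with a smooth function $\Phi$ and with $S={\rm diag}(\sigma^1,\sigma^2)$, where
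\begin{equation}\label{SA}
\sigma^1(x)=2\int_{|x_1|}^\infty(\rho V_1)(s,x_2)\,ds>0,\qquad\sigma^2(x)=2\int_{|x_2|}^\infty(\rho V_2)(x_1,s)\,ds>0.
\end{equation}
\end{lem}

\noindent{\bf Proof.} {\em Step 1: $u_{12}\geq0$ in $\Omega$.} Differentiating (\ref{EL}) we get $L_+u_1=-V_1u$. By Lemma \ref{leMP} and (A),
\[
L_+u_{12}=6auu_1u_2-V_1u_2-V_2u_1-V_{12}u\geq0\quad\text{in }\Omega.
\]
Let $w=\max\{-u_{12},0\}$ in $\Omega$ and $w=0$ elsewhere. Since $u_{12}$ vanishes on the axes, $w\in\h$, and $\langle L_+w,w\rangle\leq0$.

On the half-plane $\Pi=\{x_1>0\}$ the function $p=-u_1$ is positive and satisfies $L_+p=V_1u\geq0$. Hence
\[
\langle L_+\zeta,\zeta\rangle\geq\int_\Pi p^2|\nabla(\zeta/p)|^2\qquad\text{for }\zeta\in C_c^\infty(\Pi).
\]
By density and Fatou's lemma this inequality holds for $\zeta=w$. So $w/p$ is constant in $\Pi$. As $w=0$ for $x_2<0$, we conclude that $w\equiv0$.

{\em Step 2: $\ell_{12}\geq0$ in $\Omega$.} By Step 1, $\rho_{12}=2u_1u_2+2uu_{12}\geq0$ in $\Omega$. Put
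\[
z=\rho\ell_{12}=2uu_{12}-2u_1u_2=-T^{12}.
\]
For symmetric $2\times2$ matrices, $(P^2)^{12}=P^{12}\tr P$. The off-diagonal entry of (\ref{Ric}) is therefore $\LL\ell_{12}+\ell_{12}\Delta\ell=2(V-a\rho)_{12}$, that is,
\[
-\dv(\rho^{-1}\nabla z)=2a\rho_{12}-2V_{12}\geq0\quad\text{in }\Omega.
\]
The function $z$ vanishes on $\partial\Omega$ and at infinity. The maximum principle gives $z\geq0$ in $\Omega$.

{\em Step 3: the Airy function.} Define
\[
\Phi(x)=\int_{x_1}^\infty\int_{x_2}^\infty z(s,t)\,dt\,ds.
\]
Since $z$ is a Schwartz function which is odd in each variable, $\Phi$ is smooth and even in each variable. By Step 2, $\Phi\geq0$. From $\rho_{12}=z+4u_1u_2$ we get, for $x\in\overline\Omega$,
\[
\rho(x)-\Phi(x)=4\int_{x_1}^\infty\int_{x_2}^\infty u_1u_2\,dt\,ds>0.
\]
Because $\Phi_{12}=-T^{12}$, the matrix $S=T-\cof D^2\Phi$ is diagonal. The field $\cof D^2\Phi$ is divergence free, so (\ref{div}) gives $\partial_iS^{ii}=-2\rho V_i$. Moreover $S^{ii}\to0$ as $x_i\to+\infty$, and $\rho V_i$ is odd in $x_i$. This proves (\ref{SA}). \qed\\

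\begin{lem}\label{leB}
In case {\rm(B)}, (\ref{split}) holds with a function $\Phi\in W^{2,1}_{\rm loc}(\R^2)$ and with
\begin{equation}\label{SB}
S=\frac{\sigma(r)}r\,e_r\otimes e_r,\qquad\sigma(r)=2\int_r^\infty s\,\rho(s)V'(s)\,ds>0,\qquad r=|x|.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Put $\kappa=-\ell'/r$. In the polar frame $T$ is diagonal, with
\[
T^{\theta\theta}=\rho(\kappa-a\rho),\qquad T^{rr}=\rho(\kappa+r\kappa'-a\rho).
\]
Equation (\ref{div}) becomes $(rT^{rr})'-T^{\theta\theta}=-2r\rho V'$. Integrating from $r$ to $\infty$, we find
\begin{equation}\label{F}
F(r):=\int_r^\infty T^{\theta\theta}ds=\sigma(r)-rT^{rr}(r).
\end{equation}

We claim that $F\geq0$. We have $F(0)=\sigma(0)>0$ and $F(\infty)=0$. If the claim fails, $F$ has a negative minimum at some $r_0>0$. There $T^{\theta\theta}=0$ and $(T^{\theta\theta})'\leq0$, so that $\kappa=a\rho$ and $\kappa'\leq a\rho'\leq0$. Hence $T^{rr}(r_0)=\rho r_0\kappa'\leq0$. By (\ref{F}), $F(r_0)\geq\sigma(r_0)>0$, a contradiction.

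Now let $\Phi(r)=\int_r^\infty F\,ds\geq0$. Since $T^{\theta\theta}\leq\rho\kappa=-\rho'/r$ and $\rho'\leq0$,
\[
\Phi(r)=\int_r^\infty(s-r)T^{\theta\theta}(s)\,ds\leq\int_r^\infty\Big(1-\frac rs\Big)(-\rho'(s))\,ds\leq\rho(r).
\]
The function $\Phi$ is Lipschitz, is smooth away from the origin, and satisfies $|D^2\Phi|\leq C/r$ near the origin. So it belongs to $W^{2,1}_{\rm loc}(\R^2)$. Finally,
\[
\cof D^2\Phi=\frac{\Phi'}r\,e_r\otimes e_r+\Phi''\,e_\theta\otimes e_\theta=-\frac Fr\,e_r\otimes e_r+T^{\theta\theta}e_\theta\otimes e_\theta,
\]
and (\ref{SB}) follows from (\ref{F}). \qed\\

If both (A) and (B) hold, either decomposition may be used. We record that
\begin{equation}\label{SAA}
S:(D^2\psi)^2=\begin{cases}\sigma^1|\partial_1\nabla\psi|^2+\sigma^2|\partial_2\nabla\psi|^2&\text{in case (A)},\\[1mm] r^{-1}\sigma\,|\partial_r\nabla\psi|^2&\text{in case (B)}.\end{cases}
\end{equation}
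For $\psi\in H^3_{\rm loc}(\R^2)$ the gradient $\nabla\psi$ is continuous. So in both cases the expression (\ref{SAA}) vanishes almost everywhere only if $\nabla\psi$ is constant.\\

\noindent{\bf Proof of Theorem \ref{thmA}.} First let $\vp=L_-(u\psi)$ with $\psi\in C_c^\infty(\R^2)$. This $\psi$ differs from the one in (\ref{psi}) by a constant, which plays no role. Clearly $n(\vp)=\langle L_-(u\psi),u\psi\rangle=\int\rho|\nabla\psi|^2$.

For $g\in C_c^\infty(\R^2)$, two integrations by parts give
\begin{align*}
\int\cof D^2\Phi(\nabla g,\nabla g)&=\int\Phi\big[\partial_2^2(g_1^2)-2\partial_1\partial_2(g_1g_2)+\partial_1^2(g_2^2)\big]\\
&=-2\int\Phi\,(g_{11}g_{22}-g_{12}^2).
\end{align*}
Taking $g=\psi_1,\psi_2$ and adding, we obtain
\[
3\int\cof D^2\Phi:A^2=-6\int\Phi\big[(\psi_{111}\psi_{122}-\psi_{122}^2)+(\psi_{222}\psi_{112}-\psi_{112}^2)\big].
\]
Also $|D^3\psi|^2=(\psi_{111}^2+3\psi_{122}^2)+(\psi_{222}^2+3\psi_{112}^2)$. We apply the algebraic identity
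\[
\rho(s^2+3t^2)-6\Phi(st-t^2)=\tfrac34(\rho-\Phi)(s+t)^2+\tfrac14(\rho+3\Phi)(s-3t)^2
\]
to $(s,t)=(\psi_{111},\psi_{122})$ and to $(s,t)=(\psi_{222},\psi_{112})$. Since
\[
2|A|^2-(\tr A)^2=(\psi_{11}-\psi_{22})^2+4\psi_{12}^2,
\]
formula (\ref{SOS}) follows from (\ref{Bo}) and (\ref{split}).

The functions $\vp$ just considered are dense in $\h_0$. Indeed, the eigenfunctions of $L_-$ with nonzero eigenvalues span a dense subspace of $\h_0$. If $\vp$ is one of them, then $\chi=L_-^{-1}\vp$ is a Schwartz function. For smooth cut-offs $\eta_R=\eta(\cdot/R)$ we have $\eta_R\chi/u\in C_c^\infty$, and $L_-(\eta_R\chi)\to\vp$ in the Schwartz class, hence in $\h$.

Now let $\vp\in\h_0$ be arbitrary, and take such functions $\vp^k\to\vp$ in $\h$. By elliptic regularity, $\nabla\psi^k\to\nabla\psi$ in $H^2_{\rm loc}$. Each term of (\ref{SOS}) is the squared $L^2$ norm of an expression linear in $\psi$. Applying (\ref{SOS}) to $\vp^k-\vp^j$ shows that these expressions form Cauchy sequences in $L^2$. Their limits are the corresponding expressions in $\psi$, so (\ref{SOS}) holds for $\vp$. The formula for $n$ extends in the same way.

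Finally, suppose that $q(\vp)=0$. By (\ref{SAA}), $\nabla\psi$ is a constant vector $e$, and then $D^2V(e,e)\equiv0$. If $e\neq0$, then $V$ is affine along the line $\R e$, which contradicts $V\to\infty$. So $e=0$ and $\vp=0$. \qed

\section{Excitation gaps and rigidity}

In this section $a>0$ and $D^2V\geq2\gamma^2I$. By Theorem \ref{thmA} and the compact embedding, $q$ is coercive on $\h_0$, while $n$ is compact and positive definite. So $\h_0$ has a basis of modes, orthogonal for both forms, with $q/n=\nu_k^2$.

The space $\h_0$ splits into four classes according to the parity in $x_1$ and in $x_2$. These classes are orthogonal for both $q$ and $n$, and $\psi$ has the same parity as $\vp$. The last term of (\ref{SOS}) already gives $q\geq4\gamma^2n$. To go further we use the term containing $S$.

\begin{lem}\label{leH}
Let $\psi\in H^3_{\rm loc}(\R^2)$ be either even in both variables or odd in both variables. Then
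\begin{equation}\label{H2}
\inte S:(D^2\psi)^2dx\geq4\gamma^2\inte\rho|\nabla\psi|^2dx.
\end{equation}
\end{lem}

\noindent{\bf Proof.} {\em Case {\rm(A)}.} Let $g\in H^1_{\rm loc}$ be odd in $x_1$. For almost every $x_2$ and all $x_1>0$,
\[
g(x)^2\leq x_1\int_0^{x_1}g_1(s,x_2)^2ds.
\]
Multiply by $2\rho V_1/x_1$, integrate, and use Fubini's theorem and (\ref{SA}). Arguing in the same way for $x_2$, we obtain
\begin{equation}\label{H1}
\inte\sigma^ig_i^2\,dx\geq2\inte\rho\,\frac{V_i}{x_i}\,g^2dx\qquad\text{whenever $g$ is odd in $x_i$}.
\end{equation}
Here $V_i/x_i\geq2\gamma^2$. If $\psi$ is even in both variables, then $\psi_1$ is odd in $x_1$ and $\psi_2$ is odd in $x_2$. If $\psi$ is odd in both variables, then $\psi_2$ is odd in $x_1$ and $\psi_1$ is odd in $x_2$. Either way, (\ref{H2}) follows from (\ref{SAA}) and (\ref{H1}).

{\em Case {\rm(B)}.} The field $X=\nabla\psi$ is continuous and odd, so $X(0)=0$. Along almost every ray, $|X(r)|^2\leq r\int_0^r|\partial_sX|^2ds$. Multiplying by $2\rho V'(r)$ and integrating gives
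\[
\int_0^\infty\sigma|\partial_rX|^2dr\geq2\int_0^\infty\rho V'|X|^2dr\geq4\gamma^2\int_0^\infty\rho|X|^2\,r\,dr.
\]
It remains to integrate over the angle and use (\ref{SAA}). \qed\\

\begin{lem}\label{leE}
Let $\vp\in\h_0\setminus\{0\}$ be even in both variables or odd in both variables. Then $q(\vp)\geq16\gamma^2n(\vp)$. If equality holds, then $V=\gamma^2|x|^2$ and $\vp$ is a multiple of $u+x\cdot\nabla u$.
\end{lem}

\noindent{\bf Proof.} By Lemma \ref{leH}, the last two terms of (\ref{SOS}) contribute at least $12\gamma^2n(\vp)$ and $4\gamma^2n(\vp)$, respectively. This proves the inequality.

If equality holds, the term containing $a\rho^2$ vanishes. Then $\psi_{11}=\psi_{22}$ and $\psi_{12}=0$, so all third derivatives of $\psi$ vanish. As $\psi(-x)=\psi(x)$, we get $\psi=c|x|^2+c'$ with $c\neq0$. Therefore
\[
\vp=L_-(u\psi)=-4c\,(u+x\cdot\nabla u).
\]
Equality in the estimate of the last term of (\ref{SOS}) forces $D^2V(x)(x,x)=2\gamma^2|x|^2$ for all $x$. Integrating along rays from the origin gives $V=\gamma^2|x|^2$. \qed\\

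The two remaining classes contain the oscillations of the centre of mass. We reduce them to Lemma \ref{leE} by a reflection, at the cost of one linear condition each.

\begin{lem}\label{leM}
Let $\vp\in\h_0\setminus\{0\}$ be odd in $x_i$ and even in the other variable. If $\inte\sgn(x_i)\,u\vp\,dx=0$, then $q(\vp)>16\gamma^2n(\vp)$.
\end{lem}

\noindent{\bf Proof.} Let $\chi=L_-^{-1}\vp$, which has the same parity as $\vp$. Put $\tilde\vp=\sgn(x_i)\vp$ and $\tilde\chi=\sgn(x_i)\chi$. Since $\vp$ and $\chi$ have zero trace on $\{x_i=0\}$, both new functions lie in $\h$. By hypothesis $\tilde\vp\in\h_0$. It is even in both variables, and $q(\tilde\vp)=q(\vp)$. The variational characterization of $L_-^{-1}$ gives
\[
n(\tilde\vp)\geq2\langle\tilde\vp,\tilde\chi\rangle-\langle L_-\tilde\chi,\tilde\chi\rangle=2\langle\vp,\chi\rangle-\langle L_-\chi,\chi\rangle=n(\vp).
\]
By Lemma \ref{leE},
\[
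q(\vp)=q(\tilde\vp)\geq16\gamma^2n(\tilde\vp)\geq16\gamma^2n(\vp).
\]
If equality held throughout, $\tilde\vp$ would be a nonzero multiple of $u+x\cdot\nabla u$. This function is positive at the origin, whereas $\tilde\vp$ has zero trace on $\{x_i=0\}$. \qed\\

We also need the explicit modes. Differentiating (\ref{EL}) gives, for any unit vector $e$ and for $\Lambda=u+x\cdot\nabla u$,
\begin{equation}\label{modes}
\begin{aligned}
L_+\partial_eu&=-(\partial_eV)u,&L_-\big((x\cdot e)u\big)&=-2\partial_eu,\\
L_+\Lambda&=(2\mu-2V-x\cdot\nabla V)u,\qquad&L_-(|x|^2u)&=-4\Lambda.
\end{aligned}
\end{equation}
Thus $\partial_eu$ is a mode of frequency $2\beta$ whenever $\partial_eV=2\beta^2x\cdot e$ with $\beta>0$. Likewise, $\Lambda$ is a mode of frequency $4\gamma$ when $V=\gamma^2|x|^2$.\\

\noindent{\bf Proof of Theorem \ref{thmB}.} By (\ref{SOS}), $q\geq4\gamma^2n$, so $\nu_1\geq2\gamma$. If $\nu_1=2\gamma$, the term containing $S$ vanishes for the first mode. After normalization, $\nabla\psi$ is then a constant unit vector $e$, and $D^2V(e,e)\equiv2\gamma^2$. Since $D^2V-2\gamma^2I\geq0$, this implies $(D^2V)e=2\gamma^2e$. As $\nabla V(0)=0$, we get $\partial_eV=2\gamma^2x\cdot e$, which is the form of $V$ stated in (i). The converse follows from (\ref{modes}).

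Next consider the subspace
\[
\mathcal Z=\Big\{\vp\in\h_0:\ \inte\sgn(x_i)\,u\vp\,dx=0\ \text{ for }i=1,2\Big\},
\]
which has codimension two. The $i$-th condition involves only the component of $\vp$ which is odd in $x_i$ and even in the other variable. Applying Lemmas \ref{leE} and \ref{leM} to the four components, we obtain
\begin{equation}\label{Z}
q(\vp)\geq16\gamma^2n(\vp)\qquad\text{for all }\vp\in\mathcal Z.
\end{equation}
Equality for some $\vp\neq0$ is possible only if $V=\gamma^2|x|^2$ and $\vp\in\R\Lambda$.

The span of the first three modes contains a nonzero element of $\mathcal Z$. Hence $\nu_3\geq4\gamma$, and equality forces $V=\gamma^2|x|^2$.

Conversely, let $V=\gamma^2|x|^2$. By (\ref{modes}), $u_1,u_2,\Lambda$ are modes with frequencies $2\gamma,2\gamma,4\gamma$. Together with (\ref{gap}), this gives $\nu_1=\nu_2=2\gamma$ and $\nu_3=4\gamma$. If $\nu_4=4\gamma$, the span of the first four modes would contain a two-dimensional subspace of $\mathcal Z$ on which (\ref{Z}) is an equality. This is impossible, and (ii) is proved. \qed\\

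\noindent{\bf Proof of Corollary \ref{coro}.} We take $\gamma=\gamma_1$ and use the decomposition of case (A). The first assertion follows from (\ref{modes}). Let $\vp$ be a mode of frequency $\nu\leq4\gamma_1$ which is $n$-orthogonal to $u_1$ and $u_2$. Each of its nonzero parity components has the same properties, so we may assume that $\vp$ lies in one class.

If $\vp$ is even in both variables or odd in both, Lemma \ref{leE} shows that $\nu=4\gamma_1$, $\gamma_1=\gamma_2$ and $\vp\in\R\Lambda$.

Suppose instead that $\vp$ is odd in $x_i$ and even in the other variable $x_j$. Then $\psi_j$ is odd in $x_i$, and (\ref{SOS}), (\ref{SAA}) and (\ref{H1}) give
\[
q(\vp)\geq12\gamma_i^2\int\rho\,\psi_j^2+4\gamma_i^2\int\rho\,\psi_i^2\geq4\gamma_i^2\,n(\vp).
\]
So $2\gamma_i\leq\nu\leq4\gamma_1$. It follows that $q\leq16\gamma_1^2n$ on the plane spanned by the modes $\vp$ and $u_i$. This plane contains a nonzero function satisfying the hypotheses of Lemma \ref{leM}, a contradiction. \qed

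\section{Appendix: Proof of Theorem \ref{thmC}}

We use the implicit function theorem, which was applied at $a=0$ in the appendix of \cite{GZZ}. Theorem \ref{thmA} makes it available at every positive state. We first prove compactness.

\begin{lem}\label{leC}
For all $b,M>0$, the set of triples $(u,\mu,a)$ such that $(u,\mu)$ is a positive state of strength $a\in[0,b]$ and $\mu\geq-M$ is compact in $\h\times\R^2$.
\end{lem}

\noindent{\bf Proof.} Since $u>0$, the number $\mu$ is the first eigenvalue of $-\Delta+V-a\rho$. Hence $\mu\leq\lambda_1$.

We next bound the moments of $\rho$. By Lemma \ref{leMP}, the marginal $m(x_1)=\int_\R\rho\,dx_2$ is even and decreasing in $|x_1|$. It has integral one, so $m(x_1)\leq1/(2|x_1|)$. Let $k\geq1$ and $g=x_1^ku$. Testing (\ref{EL}) with $x_1^{2k}u$ gives
\[
\int|\nabla g|^2+\int(V-\mu)g^2=k^2\int x_1^{2k-2}\rho+a\int\rho g^2.
\]
On each vertical line, $\sup g^2\leq\|g\|_{L^2(\R)}\|g_2\|_{L^2(\R)}$. Therefore
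\[
a\int_\R\rho g^2dx_2\leq\int_\R g_2^2\,dx_2+\frac{a^2m^2}4\int_\R g^2dx_2.
\]
Consequently, for $i=1$ and similarly for $i=2$,
\[
\int(V-\lambda_1)x_i^{2k}\rho\leq\Big(k^2+\frac{b^2}{16}\Big)\int x_i^{2k-2}\rho.
\]
Since $V-\lambda_1\geq1$ outside a ball, induction on $k$ shows that every moment of $\rho$ is bounded in terms of $b$ and $V$.

Multiplying (\ref{div}) by $x$ and using (\ref{T}), we get
\[
2\int|\nabla u|^2-a\int u^4=\int\rho\,x\cdot\nabla V.
\]
We combine this with $\mu=\int(|\nabla u|^2+V\rho-au^4)$ and obtain
\[
\int|\nabla u|^2=-\mu+\int(V+x\cdot\nabla V)\rho\leq M+C(b,V).
\]
So the set is bounded in $\h\times\R^2$. By the compact embedding and (\ref{EL}), every sequence in it has a strongly convergent subsequence. The limit is a non-negative normalized solution, and it is positive by the strong maximum principle. \qed\\

\noindent{\bf Proof of Theorem \ref{thmC}.} Define the $C^1$ map $\mathcal F:\h\times\R^2\to\h^*\times\R$ by
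\[
\mathcal F(u,\mu,a)=\Big((-\Delta+V-\mu)u-au^3,\ \tfrac12\big(\|u\|_2^2-1\big)\Big).
\]
At a positive state, its derivative with respect to $(u,\mu)$ is
\[
(\vp,\tau)\mapsto\big(L_+\vp-\tau u,\ \langle u,\vp\rangle\big).
\]
This operator is Fredholm of index zero. An element of its kernel has $\vp\in\h_0$ and $q(\vp)=0$, so $\vp=0$ by Theorem \ref{thmA}, and then $\tau=0$. Hence a locally unique $C^1$ curve of zeros of $\mathcal F$, parametrized by $a$, passes through each positive state.

Nearby points of this curve are again positive. Indeed, $u$ is an eigenfunction of $-\Delta+V-au^2$ with eigenvalue $\mu$. The second eigenvalue of this operator depends continuously on $au^2\in L^2$, so it stays above $\mu$. Thus $u$ remains the first eigenfunction and keeps its sign.

Along the curve, $u'=du/da$ lies in $\h_0$ and satisfies $L_+u'=\mu'u+u^3$. Pairing with $u'$ gives $q(u')=\int u^3u'$. Pairing with $u$, and using $L_+u=-2au^3$, gives $-2a\int u^3u'=\mu'+\int u^4$. Therefore
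\begin{equation}\label{mu}
\mu'=-\int u^4-2a\,q(u')<0.
\end{equation}

Now take any positive state of strength $a_0>0$ and follow its curve as $a$ decreases. By (\ref{mu}), $\mu$ increases. Lemma \ref{leC} then shows that the curve extends to $a=0$, where the only positive state is the ground state of $-\Delta+V$. By local uniqueness, all positive states lie on the maximal curve issuing from this point. Let $[0,\bar a)$ be its interval of existence. There is exactly one positive state for each $a<\bar a$, and none for $a\geq\bar a$.

By \cite[Theorem 1]{GS}, minimizers exist for all $a<a^*$. Hence $\bar a\geq a^*$, and $E_a(u(a))=e(a)$ for $a<a^*$. If $\bar a>a^*$, continuity would give
\[
E_{a^*}(u(a^*))=\lim_{a\nearrow a^*}e(a)=0.
\]
But the sharp Gagliardo-Nirenberg inequality $\|v\|_4^4\leq\frac2{a^*}\|\nabla v\|_2^2\|v\|_2^2$ of \cite{W} gives $E_{a^*}(u)\geq\int V\rho>0$ for every positive state. So $\bar a=a^*$, which proves (i).

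If $\mu(a)$ stayed bounded as $a\nearrow a^*$, Lemma \ref{leC} would produce a positive state of strength $a^*$. Hence $\mu(a)\to-\infty$, and (ii) follows from (\ref{mu}).

Finally, let $w$ be a complex-valued local minimizer. It satisfies $Hw=\mu w$ for some $\mu\in\R$, where $H=-\Delta+V-a|w|^2$. Let $v>0$ be the normalized first eigenfunction of $H$, with eigenvalue $\lambda\leq\mu$. If $\lambda<\mu$, then $v$ is orthogonal to $w$, and
\[
\frac{d^2}{dt^2}\Big|_{t=0}E_a(w\cos t+v\sin t)=2(\lambda-\mu)-4a\int v^2({\rm Re}\,w)^2<0.
\]
This contradicts local minimality. So $w$ is a constant multiple of $v$, and $(v,\mu)$ is a positive state. Now (iii) follows from (i). \qed

\end{document}
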